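\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}

\begin{document}
\title{Rational curves close to an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Voisin's theorem that certain elliptic
surfaces with only finitely many rational curves are approximately
rationally connected in the cohomological sense. The surface is not
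deformed: the curves are obtained by truncating the Tate series near one
nodal fiber.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{voisin}, Voisin proposed to approach the vanishing of the Kobayashi
pseudodistance of a projective manifold $X\subset\PP^N$ through the rational
and elliptic curves of $\PP^N$ which stay close to $X$. She showed that such
curves can be abundant even when $X$ itself contains almost none. The purpose
of this note is to prove this by a direct construction.

Let us recall the setting. Let $n=\dim X$ and let $U$ be a tubular
neighborhood of $X$, so that $H_2(U,\ZZ)=H_2(X,\ZZ)=H^{2n-2}(X,\ZZ)$. Let
$\tU$ be an open neighborhood of the variety of tangent lines $\PP(T_X)$ in
$\PP(T_{\PP^N})$. After shrinking it, we always assume that $\tU$ lies over
$U$. A curve is {\it $\tU$-close} to $X$ if its tangent lines belong to
$\tU$. We say that a class in $H_2(X,\ZZ)$ is {\it covering} if, for each
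$x\in X$, it is the class of a rational (resp. elliptic) curve which is
$\tU$-close to $X$ and contains $x$.

\begin{Defi}{\rm (\cite{voisin})}
$X$ is approximately rationally (resp. elliptically) connected in the
{\bf cohomological sense} if, for all $U$ and $\tU$, some positive linear
combination of the $(n-1,n-1)$-components of covering classes is strongly
positive, that is, pairs positively with every nonzero pseudoeffective
$(1,1)$-class.
\end{Defi}

For example, an ample class on a surface is strongly positive. The result we
are concerned with is the following.

\begin{theo}\label{main}{\rm (\cite[Theorem 1.5]{voisin})}
Let $S\subset\PP^1\times\PP^2$ be a very general surface of bidegree
$(2l,3)$, $l\geq2$, and let $f:S\to\PP^1$ be the first projection.

i) The rational curves of $S$ are the finitely many singular fibers of $f$.

ii) In the Segre embedding, $S\subset\PP^5$ is approximately rationally
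connected in the cohomological sense.
\end{theo}

The only earlier proof known to us is that of \cite{voisin}. There, i) is
derived from the Noether-Lefschetz theorem for $K3$ surfaces of bidegree
$(2,3)$. (See \cite{ulmer} for the analogous statement on surfaces with a
section, and for a related construction of Bogomolov and Tschinkel.) For ii),
Green's density criterion, Griffiths' description of the variation of Hodge
structure and a computation in the Jacobian ring provide nearby surfaces with
a section. The density theorem of Chen and Lewis \cite{chenlewis}, whose
hypotheses involve the monodromy of the fibration, is then applied to these
surfaces. Finally the sections are joined to multiple covers of a singular
fiber and smoothed.

None of these steps is needed below. For i), we write down one equation. For
ii), we remove a nodal fiber, after which $f$ has plenty of transcendental
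sections. Near that fiber, the fibers of $S$ are parametrized by a series
$\sum_{n\in\ZZ}\nu(q^nu)$, where $\nu$ is the normalization of the nodal
cubic. Dropping the terms with $n<-M$ produces discs close to $S$, and these
discs close up our sections into rational curves. Only textbook results are
quoted. The argument also gives more: ii) holds for {\it every} smooth
surface of bidegree $(d,3)$, $d\geq1$, whose fibers are reduced and
irreducible, one of them being nodal.

Theorem \ref{main} is proved in section \ref{sec1}. For completeness, we
treat in section \ref{sec2} the other theorem of \cite{voisin}, which
concerns abelian varieties. In both cases we use the following observation
from \cite{voisin}.

\begin{lemm}\label{move}
Let $\tV$ be a relatively compact open neighborhood of $\PP(T_X)$ in $\tU$,
and let $\epsilon>0$ be small enough. If a curve $C$ is $\tV$-close to $X$
and passes within $\epsilon$ of $x\in X$, then some projective transform of
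$C$ contains $x$, is $\tU$-close to $X$, and has the same class as $C$.
\end{lemm}
{\bf Proof.} Choose a connected open neighborhood $G$ of the identity in
$PU(N+1)$ with $G\cdot\tV\subset\tU$. For small $\epsilon$, any two points of
$\PP^N$ within $\epsilon$ of each other differ by some $g\in G$. A path from
the identity to $g$ in $G$ moves $C$ to $g(C)$ inside $U$.
\cqfd

\section{Elliptic surfaces}\label{sec1}

Let $P=\PP^1\times\PP^2$. We write $S_t=f^{-1}(t)$, and $S_B=f^{-1}(B)$ for
$B\subset\PP^1$. A surface of bidegree $(2l,3)$ is given by a map of degree
$2l$ from $\PP^1$ to the space $\PP^9$ of plane cubics. A general such map
meets the discriminant hypersurface and avoids the cubics which are neither
smooth nor irreducible nodal, as these have codimension $2$. Together with
Bertini's theorem, this shows that the general $S$ satisfies:

\medskip
$(*)$ {\it $S$ is smooth, all the fibers of $f$ are reduced and irreducible,
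and one of them is nodal.}
\medskip

\noindent{\bf Proof of Theorem \ref{main}, i).} The singular fibers are
rational and the others are not, so we have to exclude rational curves which
are horizontal, that is, dominate $\PP^1$. By properness of the space of
stable maps \cite{fp}, the surfaces containing the image of a stable map of
genus $0$ and given bidegree form a Zariski closed subset of
$|\OO_P(2l,3)|$. A stable map of positive degree over $\PP^1$ has a
horizontal component. It thus suffices to find one member of this linear
system, possibly singular, with no horizontal rational curve. We use a
classical form of cubic without rational points:
$$x^3+(t^l-1)\,y^3+(t^l-1)^2z^3=0.$$

Suppose this equation has a solution $t,\,[x:y:z]$ over $K=\CC(w)$ with $t$
nonconstant. Let $s$ be a cube root of $t^l-1$. The curve $s^3=t^l-1$ has
positive genus for $l\geq2$, so $K(s)/K$ is cyclic of degree $3$. Now
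$\xi=[x:sy:s^2z]$ is a $K(s)$-point of the Fermat cubic $E$, on which a
generator of the Galois group acts as $\gamma={\rm diag}(1,\omega,\omega^2)$,
$\omega=e^{2\pi i/3}$. As $\gamma$ has no fixed point on $E$, the quotient
$E/\langle\gamma\rangle$ has genus $1$. The image of $\xi$ in this quotient
is defined over $\CC(w)$, hence is constant. Then $\xi$ is constant, hence
Galois invariant, hence fixed by $\gamma$, a contradiction.
\cqfd

From now on $S\subset P$ is any surface of bidegree $(d,3)$, $d\geq1$,
satisfying $(*)$. We fix a tubular neighborhood $U$ of $S$ in $\PP^5$, with
retraction $\pi:U\to S$, and denote by $F$ the class of a fiber. Part ii)
will follow from the next statement.

\begin{prop}\label{sections}
Let $\alpha\in H^2(S,\ZZ)=H_2(S,\ZZ)$ satisfy $\alpha\cdot F=1$, and let
$x_1,\ldots,x_m\in S$ lie in distinct smooth fibers. For any open
neighborhood $\tV$ of $\PP(T_S)$ lying over $U$ and any $\epsilon>0$, there
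is a morphism $\PP^1\to\PP^2$ whose graph $C\subset P$ is $\tV$-close to $S$,
passes within $\epsilon$ of each $x_i$, and has class in $\alpha+\ZZ F$.
\end{prop}

We first choose coordinates near a nodal fiber, which we place over $t=0$.
The map
$$\nu:\PP^1\to\PP^2,\qquad
\nu(u)=\Bigl(\frac{u}{(1-u)^2},\frac{u^2}{(1-u)^3}\Bigr)$$
is an immersion onto the nodal cubic $E_0:y^2+xy=x^3$. With $e_1=(1,0)$ and
$e_2=(1,-1)$, we have
\begin{equation}\label{branches}
\nu(u)=ue_1+O(u^2)\ \text{ at }0,\qquad
\nu(u)=u^{-1}e_2+O(u^{-2})\ \text{ at }\infty.
\end{equation}
Tate's form of the $q$-expansion of the Weierstrass functions
\cite[Theorem V.1.1]{silverman} reads as follows, after a translation of
$\CC^2$. The cubic $E_0$ belongs to a holomorphic family of plane cubics
$E_q$, $|q|<1$, with $1/j(E_q)=q+O(q^2)$, such that for $q\neq0$ the map
$u\mapsto\sum_{n\in\ZZ}\nu(q^nu)$ induces an isomorphism
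$\CC^*/q^\ZZ\cong E_q$.

Define a holomorphic function $q=q(t)$ near $t=0$ by $j(E_{q(t)})=j(S_t)$.
Then $S_t$ is carried to $E_{q(t)}$ by a projective transformation depending
holomorphically on $t$. Indeed, a smooth flex of a nodal cubic is a
transverse intersection with the Hessian, so it moves holomorphically with
the cubic. Both families can therefore be put in the form
$y^2=x^3+A(t)x+B(t)$, with $A(0)B(0)\neq0$. They have the same ratio
$A^3/B^2$, so they differ by $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ for a
holomorphic unit $\lambda(t)$.

Rescaling $t$, we may assume that all this holds over the unit disc $\Delta$,
that $q$ vanishes only at $0$, and that $\Delta$ contains no $f(x_i)$. Until
the end of the proof of Lemma \ref{cap}, we use on $\Delta\times\PP^2$ the
coordinates in which $S_t=E_{q(t)}$. For $k=0,1,2,\ldots,\infty$, set
$$\Psi_k(t,u)=\sum_{n\geq-k}\nu(q(t)^nu).$$
Locally at most one term has a pole, and the other terms add up to a
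holomorphic translation of $\CC^2$. Since translations extend to
automorphisms of $\PP^2$, the $\Psi_k$ are holomorphic maps
$\Delta\times\CC^*\to\PP^2$, and $\Psi_k\to\Psi_\infty$ locally uniformly.
For $k$ finite, $\Psi_k$ is also holomorphic at the points $(t,0)$, $t\neq0$.
Note that for $t\neq0$ and $0\leq k\leq M<\infty$,
\begin{equation}\label{shift}
\Psi_M(t,u)=\Psi_{M-k}(t,q^{-k}u).
\end{equation}

The first step is to construct a section of $f$ away from the nodal fiber.
That sections exist over a noncompact base is known from the work of Buzzard
and Lu \cite[3.2.1]{bl}. Here we also keep track of the class.

\begin{lemm}\label{outer}
There is a holomorphic section $a$ of $f$ over $B=\PP^1\setminus\{0\}$,
passing through the $x_i$, with the following properties.

i) For $0<\rho<1$, the disc $a(\{|t|\geq\rho\})$ and $\alpha$ have the same
class in $H_2(S,S_\Delta)$.

ii) On $\Delta^*$ we have $a(t)=\Psi_\infty(t,u(t))$ for a holomorphic
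function $u:\Delta^*\to\CC^*$.
\end{lemm}
{\bf Proof.} As $B\cong\CC$ is Stein and the fibers are curves, the Leray
spectral sequence gives $H^2(S_B,\OO)=0$. So $\alpha_{\mid S_B}=c_1(L)$ for a
holomorphic line bundle $L$. The union $D$ of the fibers through the $x_i$ is
a principal divisor on $S_B$, so the same vanishing shows that
$H^1(S_B,\OO)\to H^1(D,\OO_D)$ is onto. Twisting $L$ by the exponential of a
class in $H^1(S_B,\OO)$, we may thus assume that $L$ restricts to $\OO(x_i)$
on the fiber through $x_i$. On every fiber $L$ has degree $1$, so $h^0=1$ and
$h^1=0$. By base change, $f_*L$ is a line bundle on $B$, necessarily trivial,
and a generator is a section of $L$ which vanishes identically on no fiber.
Its divisor has intersection number $1$ with each fiber, so it is the image
of a section $a$, and it contains the $x_i$.

Let $Y=f^{-1}(\{|t|\geq\rho\})$. The divisor of a section of $L$ is dual to
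$c_1(L)=\alpha_{\mid Y}$ under $H_2(Y,\partial Y)\cong H^2(Y)$. By excision,
this gives i). Taking boundaries, we see that the loop $a(\{|t|=\rho\})$ is
homologous to zero in $S_\Delta$.

The map $(t,u)\mapsto(t,\Psi_\infty(t,u))$ is a covering
$\Delta^*\times\CC^*\to S_{\Delta^*}$, with group generated by $u\mapsto qu$.
So $a$ lifts to a multivalued function $u(t)$, which is multiplied by some
power $q^e$ along $|t|=\rho$. The integer $e$ is the degree on our loop of
the submersion $\log|u|/\log|q|:S_{\Delta^*}\to\RR/\ZZ$, that is, the
intersection number of the loop with the zero level. This level extends to a
closed oriented real hypersurface of $S_\Delta$, namely the image of
$\Delta\times\{|u|=1\}$. Hence $e=0$, which proves ii).
\cqfd

The second step is to construct discs over a neighborhood of $t=0$. Let $\tW$
be any open neighborhood of $\PP(T_S)$.

\begin{lemm}\label{half}
There is a $\delta\in(0,\frac12)$ such that, for $0<|t|\leq\delta$, the map
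$\CC\to P$, $u\mapsto(t,\Psi_0(t,u))$ is an immersion which is $\tW$-close to
$S$.
\end{lemm}
{\bf Proof.} Let $o$ be the node of $S_0$. Since $S$ is smooth and $df$
vanishes at $o$, the tangent plane of $S$ at $o$ is that of
$\{0\}\times\PP^2$. Hence, at points of $P$ near $o$, {\it every} line
tangent to a fiber of $P\to\PP^1$ belongs to $\tW$. This settles the point
$u=0$ for small $t$, since there $\Psi_0=0$ and
$\partial_u\Psi_0=e_1/(1-q)$.

Let $u\neq0$, let $r>0$ be small, and assume $|q|\leq r$. Suppose first that
no $q^nu$, $n\geq0$, lies in the annulus $r\leq|w|\leq1/r$. Let $\sigma$ be
the first of these numbers with modulus $<r$. Let $\tau$ be the inverse of
the preceding one, or $\tau=0$ if there is none. Then $|\tau|<r$, and
(\ref{branches}) gives, with absolute constants,
$$\Psi_0=O(r),\qquad
u\,\partial_u\Psi_0=\sigma e_1-\tau e_2+O\bigl(r(|\sigma|+|\tau|)\bigr).$$
If $r$ and $t$ are small enough, the point is near $o$, and the derivative is
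nonzero because $e_1,e_2$ are independent and $\sigma\neq0$. So the tangent
line belongs to $\tW$. We now fix such an $r$.

Suppose next that some $w=q^nu$ lies in the annulus. With $w$ as parameter,
our curve is $\Psi_n(t,w)$, by (\ref{shift}). On $r/2\leq|w|\leq2/r$, it
differs from $\nu(w)$ by a holomorphic translation which is $O(|q|/r)$ as
$t\to0$, uniformly in $n$. On the smaller annulus it therefore converges in
the $C^1$ topology, uniformly in $n$, to the immersion $\nu$, whose image
lies in $S$. So the statement holds in this case too for small $t$.
\cqfd

\begin{lemm}\label{cap}
Let $p$ be a holomorphic function on $\Delta$ with only simple zeros and with
$p(0)\neq0$. For $M$ large, the graph over $|t|\leq\delta$ of the holomorphic
map
$$b_M:\Delta\to\PP^2,\qquad b_M(t)=\Psi_M(t,p(t))$$
is $\tW$-close to $S$.
\end{lemm}
{\bf Proof.} Otherwise, for a sequence of integers $M\to\infty$, there are
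points $t_M\to t_*$, $|t_M|\leq\delta$, at which the tangent line to the
graph is not in $\tW$. It suffices to show that a subsequence of these lines
converges to a point of $\tW$. This is clear if $p(t_*)\neq0$, since near
$t_*$ the $b_M$ then converge to $\Psi_\infty(t,p(t))$, which is a section of
$f$.

Assume $p(t_*)=0$. Then $t_*\neq0$, $0<|q(t_*)|<1$ and $p'(t_*)\neq0$. Let
$k=k_M$ be the largest integer $\leq M$ such that the function $v_M=q^{-k}p$
satisfies $|v_M(t_M)|\leq1$. Then $k\to\infty$, and at the point $t_M$
$$v_M'=q^{-k}p'-k\,v_M\,q'/q\longrightarrow\infty,$$
because the first term grows exponentially in $k$ and the second is $O(k)$.
Passing to a subsequence, we may assume that $v_M(t_M)\to v_*$ and
$M-k\to\mu\in\{0,1,\ldots,\infty\}$. If $\mu=\infty$, the maximality of $k$
gives $|v_*|\geq|q(t_*)|>0$. So in all cases $\Psi_{M-k}\to\Psi_\mu$
uniformly near $(t_*,v_*)$. By (\ref{shift}) we have
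$b_M(t)=\Psi_{M-k}(t,v_M(t))$, and the chain rule gives
$$\frac{1}{v_M'(t_M)}\,\bigl(1,b_M'(t_M)\bigr)\longrightarrow
\bigl(0,\partial_u\Psi_\mu(t_*,v_*)\bigr).$$
If $\mu=\infty$, the limit is a nonzero tangent vector to the fiber
$S_{t_*}$. If $\mu$ is finite, then $\Psi_\mu(t,u)=\Psi_0(t,q^{-\mu}u)$, so
the limit is nonzero and spans a line of $\tW$ by Lemma \ref{half}.
\cqfd

It remains to glue one of these discs to the section $a$.

\medskip
\noindent{\bf Proof of Proposition \ref{sections}.} Shrinking $\tV$, we may
assume that $\pi$ sends into $S_\Delta$ every point of $P$ which lies under
$\tV$ and has $|t|\leq\frac12$. Take $\tW$ relatively compact in $\tV$, and
let $a,\,u,\,\delta$ be as in Lemmas \ref{outer} and \ref{half}. Put
$\rho=\delta/2$. We view $a$ as a map to $\PP^2$. A general line of $\PP^2$
misses the real curve $a(\{|t|=\rho\})$, hence also $a(R)$ for a thin closed
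annulus $R$ around $|t|=\rho$. We identify the complement of this line with
$\CC^2$.

Let $u_N$ be the sum of the terms of degree $\geq-N$ in the Laurent series of
$u$, and let $p=q^Nu_N+c$. For a general constant $c$, the function $p$
satisfies the hypotheses of Lemma \ref{cap}. Taking $N$ large and then $c$
small, we make $q^{-N}p$ arbitrarily close to $u$ on $R$. Then $p$ has no
zero on $R$, and $\Psi_\infty(t,p)=\Psi_\infty(t,q^{-N}p)$ is arbitrarily
close to $a$ there. Finally we take $M$ large. Returning to the original
coordinates of $P$, we have obtained holomorphic maps $b:\Delta\to\PP^2$,
arbitrarily close to $a$ on $R$, whose graphs over $|t|\leq\delta$ are
$\tW$-close to $S$.

Split the Laurent series of the $\CC^2$-valued function $b-a$ on $R$ as
$$b-a=e^++e^-,$$
where $e^+$ contains the nonnegative powers of $t$ and $e^-$ the negative
ones. As translations act on $\PP^2$, the map $b-e^+$ is holomorphic near
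$\{|t|\leq\rho\}$, and $a+e^-$ is holomorphic near $\{|t|\geq\rho\}$,
including at $t=\infty$. They agree near $|t|=\rho$, so they define a
morphism $\PP^1\to\PP^2$. Let $C$ be its graph.

When $b\to a$ on $R$, Cauchy's formula shows that $e^+$ and $e^-$ tend to $0$
in the $C^1$ topology on their respective closed discs. The automorphisms
$(t,x)\mapsto(t,x\mp e^\pm(t))$ over these discs thus tend to the identity in
the $C^1$ topology, and they move all tangent lines by a uniformly small
amount. They carry the graphs of $b$ and $a$, which are $\tW$-close to $S$,
to the two halves of $C$. Hence, for $b$ close enough to $a$, the curve $C$
is $\tV$-close to $S$ and passes within $\epsilon$ of the $x_i$.

Finally, $\pi$ sends the half $|t|\leq\rho$ of $C$ into $S_\Delta$, and the
other half to a disc uniformly close to $a(\{|t|\geq\rho\})$. By Lemma
\ref{outer}, i), the class $[C]-\alpha$ vanishes in $H_2(S,S_\Delta)$. It
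therefore comes from $H_2(S_\Delta)$, which is $\ZZ F$ because $S_\Delta$
retracts by deformation onto the irreducible curve $S_0$.
\cqfd

\noindent{\bf Proof of Theorem \ref{main}, ii).} Given $\tU$, choose $\tV$
and $\epsilon$ as in Lemma \ref{move}. Let $h$ be the class of $\OO_S(0,1)$,
so that $h\cdot F=3$ and $h^2=d$. By the Lefschetz hyperplane theorem,
$H_2(S,\ZZ)\to H_2(P,\ZZ)$ is onto, so there is a class $\alpha_1$ with
$\alpha_1\cdot F=1$. The class $\alpha_2=h-2\alpha_1$ also satisfies
$\alpha_2\cdot F=1$. Apply Proposition \ref{sections} to $\alpha_1$ and
$\alpha_2$, with $\epsilon/2$ in place of $\epsilon$ and with points $x_i$
which are $\epsilon/2$-dense in $S$. We get smooth rational curves $C_1,C_2$
which are $\tV$-close to $S$ and pass within $\epsilon$ of every point of
$S$. Their classes are covering by Lemma \ref{move}. As in \cite{voisin}, we
consider the combination
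$$2[C_1]+[C_2]=h+kF,\qquad k\in\ZZ.$$
Intersecting with the hyperplane class $h+F$ gives
$2\deg C_1+\deg C_2=d+3+3k$.

As $S$ has real dimension $4$, the curve $C_1$ passes through the centers of
at least $c\,\epsilon^{-4}$ disjoint balls of radius $\epsilon$. By Lelong's
inequality it has area at least $c'\epsilon^2$ in each of them, where
$c,c'>0$ do not depend on $\epsilon$. So $\deg C_1\to\infty$ as
$\epsilon\to0$. For small $\epsilon$ we thus have $k>0$, and $h+kF$ is the
class of the ample line bundle $\OO_S(k,1)$.
\cqfd

\section{Abelian varieties and further remarks}\label{sec2}

For abelian varieties we keep Voisin's idea, which is to move to a nearby
variety isogenous to a product of elliptic curves. We only make it explicit,
in a way which avoids any discussion of Hodge classes.

\begin{theo}{\rm (\cite[Theorem 1.1]{voisin})}
In every projective embedding, an abelian variety $A\subset\PP^N$ is
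approximately elliptically connected in the cohomological sense.
\end{theo}
{\bf Proof.} Let $D$ be the type of the polarization $\OO_A(1)$. For a
suitable origin we have $A=A_\tau:=\CC^n/(\tau\ZZ^n+D\ZZ^n)$, with $\tau$ in
the Siegel half-space, and the embedding is given by linear combinations of
the theta series
$$\sum_{m\in\ZZ^n+c}\exp(\pi i\,{}^tm\tau m+2\pi i\,{}^tmz),\qquad
c\in D^{-1}\ZZ^n/\ZZ^n$$
(see \cite[Chapter 8]{birkenhake}). For $\tau'$ near $\tau$, let $T$ be the
real linear automorphism of $\CC^n$ sending the columns of $(\tau',D)$ to
those of $(\tau,D)$. It identifies $A_{\tau'}$ with $A$ as a real torus, and
tends to the identity as $\tau'\to\tau$. The series are holomorphic in
$(z,\tau)$, so the same linear combinations give an embedding of $A_{\tau'}$
which is $C^1$-close to that of $A$. By Lemma \ref{move}, applied to the
translates of an elliptic curve $E\subset A_{\tau'}$, the class $T_*[E]$ is
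covering as soon as $\tau'$ is close enough to $\tau$.

Take $\tau'$ with entries in $\QQ(i)$. Its lattice spans $\QQ(i)^n$ over
$\QQ$, so each coordinate axis $\CC e_k$ projects to an elliptic curve of
$A_{\tau'}$. The class of this curve is a positive multiple of
$e_k\wedge ie_k\in\bigwedge^2_\RR\CC^n=H_2(A_{\tau'},\RR)$. Hence
$\beta_T=\sum_kT(e_k)\wedge T(ie_k)$ is a positive combination of covering
classes. By averaging currents under translations, pseudoeffective classes on
$A$ correspond to semipositive Hermitian forms on $\CC^n$, and the pairing
with $\beta_{\rm Id}$ is a positive multiple of the trace. The semipositive
forms of trace $1$ form a compact set. So for $T$ near the identity,
$\beta_T$ pairs positively with all of them, and its $(n-1,n-1)$-component is
strongly positive.
\cqfd

\begin{rema}{\rm The last condition in $(*)$ cannot simply be dropped if one
allows $d=0$. For $S=\PP^1\times E$ with $E$ a smooth cubic, we have
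$\pi_2(E)=0$. Every rational curve in $U$ then has degree $0$ on the
pull-back of an ample class of $E$, so no combination of such curves is
strongly positive.}
\end{rema}

The proof of Proposition \ref{sections} uses the ambient $\PP^2$ twice, to
truncate the series and to glue. This suggests the following question.

\begin{question}
Is a surface satisfying $(*)$ approximately rationally connected in the
cohomological sense in every projective embedding?
\end{question}

\end{document}
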